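\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hn}{\hat{\nu}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Diamond$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Optimal bounds for $\tau$-invariants of satellite knots]{Optimal bounds for the Heegaard Floer and instanton $\tau$-invariants of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent The Alexander grading of a knot $K\subset S^3$ filters $\widehat{CF}(S^3)$ by subcomplexes $\mathcal F_m(K)$. We take coefficients in $\Z/2$.

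\begin{defn}[\cite{OS1}]
$\tau(K)$ is the least $m$ for which $\mathcal F_m(K)$ contains a cycle generating $\widehat{HF}(S^3)$.
\end{defn}

\noindent Ozsv\'ath and Szab\'o showed that $\tau$ is what is now called a \emph{slice-torus invariant}:
\begin{enumerate}
\item it is a homomorphism from the smooth concordance group to $\mathbb R$,
\item $|\tau(K)|\le g_4(K)$,
\item $\tau(T_{p,q})=(p-1)(q-1)/2$ for positive torus knots.
\end{enumerate}
It is accompanied by Hom's invariant $\ep(K)\in\{-1,0,1\}$ \cite{Hom1}. Baldwin and Sivek defined analogues $\tau^\sharp$ and $\ep^\sharp$ using framed instanton homology \cite{BS1,BS2}.

Let $S_r(C,P)$ be the $r$-twisted satellite with companion $C$ and pattern $P\subset S^1\times D^2$. We say that $P$ has \emph{type} $(n_+,n_-)$ if some meridian disc meets it in $n_+$ positive and $n_-$ negative points. We assume that $l=n_+-n_-\ge0$ and $n_+\ge1$, and we also write $P$ for the knot $S_0(U,P)$, where $U$ is the unknot. Roberts \cite{Rob1} bounded the error term
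$$
D=\tau(S_r(C,P))-\Big(\tau(P)+l\,\tau(C)+\binom l2 r\Big).
$$
In this paper we find exactly which values $D$ takes, for each companion, each twisting and each type. The simplest consequence is the optimal uniform bound.

\begin{prop}\label{prop:uniform}
For all $C$ and $r$, and every pattern of type $(n_+,n_-)$,
$$
|D|\le E:=\max(n_+-1,\,n_-)=\begin{cases}n_+-1&\text{if } l>0,\\ n_+&\text{if } l=0.\end{cases}
$$
Equality occurs for every type.
\end{prop}

\noindent The full answer depends on $C$ and $r$ only through $\ep=\ep(C)$ and $\rho=r-2\tau(C)$.

\begin{prop}\label{prop:main}
Define $M(\ep,\rho)$ by the table
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 &\quad\rho<0\quad&\quad\rho=0,1\quad&\rho\ge2\\ \hline
\ep=1& n_-&0&0\\
\ep=0& E&0&0\\
\ep=-1& E& n_+-1&\min(n_+-1,\,l)
\end{array}
$$
Fix $C$, $r$ and a type $(n_+,n_-)$. As $P$ runs over the patterns of this type, the values of $D$ are precisely the integers with
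$$
-M(-\ep,-\rho)\le D\le M(\ep,\rho).
$$
\end{prop}

\noindent We prove these inequalities by four dimensional and surgery arguments, which apply equally to instanton homology.

\begin{prop}\label{prop:inst}
Replace $\tau,\ep$ by $\tau^\sharp,\ep^\sharp$. Then Proposition \ref{prop:uniform} holds, including the equality statement, and so do the inequalities of Proposition \ref{prop:main}. When $n_-=0$, every value they allow is taken. Hom's cabling formula (Theorem \ref{thm:hom} below) also holds for $\tau^\sharp$.
\end{prop}

\noindent Part of the argument needs no Floer theory, and so applies to Rasmussen's invariant $s/2$ as well.

\begin{prop}\label{prop:st}
For each slice-torus invariant $\phi$ there are real valued concordance homomorphisms $\phi_l$, with $\phi_0=0$, such that
$$
\Big|\phi(S_r(C,P))-\phi(P)-\phi_l(C)-\binom l2r\Big|\le E
$$
for all $C$, $r$ and $P$.
\end{prop}

\noindent Two questions are left open. For $\tau^\sharp$ and $n_->0$ we do not show that every entry of the table is attained, and we do not decide whether $\phi_l=l\phi$ for Rasmussen's invariant.

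The earlier result for arbitrary patterns is the following.

\begin{thm}[\cite{Rob1}]\label{thm:rob}
$|D|\le n_++l$ if $l>0$, and $|D|\le n_++1$ if $l=0$. For $r\neq0$, moreover, $D\le l+1$ when $\rho\ge2$ and $D\ge-l-1$ when $\rho\le-2$.
\end{thm}

\noindent Roberts uses rational coefficients. His theorem forces $\phi_l=l\phi$ for that version of $\tau$, so by Proposition \ref{prop:st} it too satisfies $|D|\le E$.

Later work gives exact formulas for special patterns. For cables, Hom proved

\begin{thm}[\cite{Hom1}]\label{thm:hom}
Let $l>0$ and $q$ be coprime. If $\ep(C)=0$ then $\tau(C_{l,q})=\tau(T_{l,q})$. Otherwise
$$
\tau(C_{l,q})=l\,\tau(C)+\frac{(l-1)(q-\ep(C))}2 .
$$
\end{thm}

\noindent Eldridge extended this to all braided patterns \cite{Eld}. Whitehead doubles were treated by Hedden \cite{Hed} and, for $\tau^\sharp$, by Li and Ye \cite{LY}. The Mazur pattern was treated by Levine \cite{Lev}, generalized Mazur patterns by Patwardhan and Xiao \cite{PX}, and L-space patterns by Chen, Zemke and Zhou \cite{CZZ}. In Section 4 we use the last two papers to show that generalized Mazur patterns attain our bounds.

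Several ideas below come from earlier work. Sliding a satellite over a $2$-handle attached along its companion, and treating a satellite as a new pattern, are from \cite{Rob1}. The band moves follow Van Cott \cite{VC} and Roberts \cite{Rob2}, and Cochran and Harvey \cite{CH} showed that satellite operators are quasi-homomorphisms. The homogenization arguments and Lemma \ref{lem:convex} are modeled on \cite{BS1}.

\section{Requisite Floer-Theoretic Results}

\noindent We treat the two theories together. Let $\HH$ be either $\widehat{HF}$ over $\Z/2$ or framed instanton homology $I^\sharp$ over $\mathbb C$, and let $\tau,\ep$ be the corresponding invariants. Put
$$
h(Y)=\dim\HH(Y),\qquad \hn=2\tau-\ep .
$$
For instantons, $\hn$ is the invariant $\nu^\sharp$ of \cite{BS1}. Write $\overline K$ for the mirror of $K$, $-K$ for its concordance inverse, and $W_m(K)$ for the $2$-handle cobordism from $S^3$ to $S^3_m(K)$.

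Instanton groups and maps depend on a choice of bundle. We say that a cobordism \emph{has non-zero map} if this is so for some choice. The bundle does not affect $h(Y)$ when $H_1(Y)$ has odd order. If $b_1(X)=0$, the map of a cobordism $X$ is a sum of terms indexed by homomorphisms $s:H_2(X)\to\Z$. For $\widehat{HF}$ these are first Chern classes of $\mathrm{Spin}^c$ structures; for $I^\sharp$ see \cite[Theorem 1.16]{BS3}. Call $s$ \emph{basic} if it indexes a non-zero term. We use the following known facts.

\begin{itemize}
\item[(F1)] $\tau$ is an integer valued slice-torus invariant and $|\ep|\le1$. Both change sign under mirroring. The number $\hn$ is zero or odd, and $|\hn|\le1$ for knots of genus at most one. See \cite{OS1,Hom1} and \cite{BS1,BS2,GLW}.

\item[(F2)] For each $K$ there is an integer $h_0(K)$ such that
$$h(S^3_{p/q}(K))=q\,h_0(K)+|p-q\,\hn(K)|$$
for all coprime $p\ne0$ and $q>0$. See \cite[Proposition 9.6]{OS2} and \cite[Theorem 1.1 and \S10]{BS1}.

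\item[(F3)] If $Y_m$, $m\in\Z$, are the integer surgeries on a framed knot in $Y$, the $2$-handle cobordisms induce exact triangles
$$\cdots\longrightarrow\HH(Y)\xrightarrow{F_m}\HH(Y_m)\longrightarrow\HH(Y_{m+1})\xrightarrow{G_{m+1}}\HH(Y)\longrightarrow\cdots$$
For instantons, the bundle may be prescribed on any one of the three manifolds. See \cite{OS3} and \cite{Sca}.

\item[(F4)] If each $W_{m_i}(K_i)$ has non-zero map, so does the cobordism given by the split union of these framed knots. This is the naturality of the K\"unneth isomorphism; see \cite{HR} and \cite[\S7.7]{Sca}.

\item[(F5)] Let $s$ be basic for $X$. A closed connected oriented surface $\Sigma\subset X$ with $g(\Sigma)>0$ and $\Sigma^2>0$ satisfies $|s(\Sigma)|+\Sigma^2\le 2g(\Sigma)$. Both extensions of $s$ to $X\#\CPb$ with value $\pm1$ on the exceptional sphere are basic. See \cite{HR,OS4} and \cite[Theorem 1.16]{BS3}.

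\item[(F6)] Suppose $\ep(K)=0$. For $\widehat{HF}$, $\tau(S_0(K,P))=\tau(P)$ for every pattern \cite{Hom2}. For $I^\sharp$, one of the two bundles on $S^3_0(K)$ gives a group of dimension $h_0(K)+2$ \cite{BS2}.

\item[(F7)] The positively clasped, $2\tau(K)$-twisted Whitehead double of $K$ has $\hn=0$. For $\widehat{HF}$, it has $\tau=0$ \cite{Hed}, and a genus one knot with $\tau=0$ has $\ep=0$ \cite{Sat}. For $I^\sharp$, its $+1$ and $-1$ surgeries have the same dimension \cite{LY}.
\end{itemize}

\begin{lemma}\label{lem:nonzero}
If $\ep(K)\ne0$ and $m=\hn(K)-1$, then $W_m(K)$ has non-zero map. For instantons, if $\ep(K)=0$ then $W_0(K)$ has non-zero map.
\end{lemma}

\pf By (F3), the dimensions for consecutive integer surgeries differ by one, and $F_m\neq0$ exactly when the dimension drops from $m$ to $m+1$. In the first case $m\pm1$ are odd, and by (F2) the dimension drops by two from $m-1$ to $m+1$. It therefore drops at both steps. In the second case, compare (F6) with $h(S^3_1(K))=h_0(K)+1$. \epf

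\noindent For $\widehat{HF}$ the next lemma is due to Ozsv\'ath and Szab\'o \cite{OS1}.

\begin{lemma}\label{lem:twist}
If $K_+$ is obtained from $K_-$ by a right-handed full twist on strands whose algebraic count is $\pm d$, $d\ge0$, then $\tau(K_+)\le\tau(K_-)+\binom d2$.
\end{lemma}

\pf The knot $J=K_+\#-K_-$ bounds a disc of degree $\pm d$ in $(S^3\times I)\#\CPb$. Fix $N>0$, and let $K$ be the sum of $T_{2,2g+1}$ and $N$ copies of $J$. For large $g$ we have $\tau(K)>0$, hence $\ep(K)\neq 0$. By Lemma \ref{lem:nonzero}, $W_m(K)$ has a basic class for some
$$m\ge 2N\tau(J)+2g-2.$$
The $N$ discs, a Seifert surface for the torus knot and the core of the handle form a closed surface $\Sigma$ of genus $g$ in $W_m(K)\#N\CPb$. Its square is $m-Nd^2$, which is positive for large $g$. Choosing the signs in (F5), we get a basic class with $|s(\Sigma)|\ge Nd$. Hence $N(2\tau(J)+d-d^2)\le2$. Now let $N\to\infty$. \epf

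\begin{lemma}\label{lem:convex}
In the setting of (F3), suppose that $Y_{m-1}$, $Y_m$ and $Y_{m+1}$ have first homology of odd order. Then $h(Y_{m-1})+h(Y_{m+1})\ge2h(Y_m)$.
\end{lemma}

\pf Use the same bundle on $Y$ in both triangles. Exactness gives
$$h(Y_{k+1})-h(Y_k)=2\dim\ker F_k-h(Y),\qquad k=m-1,\ m.$$
Since $\ker F_{m-1}=\operatorname{im}G_m$, it suffices to show that $F_m\circ G_m=0$.

The composite cobordism $X$ is built on $Y_m$ by attaching one $2$-handle along a knot and another along its $0$-framed meridian. So $b_1(X)=0$, and $X$ contains a sphere $\Sigma_0$ of square zero that meets the first core once. A multiple of that core closes up in the rational homology sphere $Y_m$. After tubing, we obtain a closed connected surface $\Sigma$ of positive genus meeting $\Sigma_0$ in $d>0$ points, all positive. Smoothing the union of $\Sigma$ and $N$ parallel copies of $\Sigma_0$ gives a surface of genus $g(\Sigma)+N(d-1)$ and square $\Sigma^2+2Nd$. Taking $N$ large in (F5) shows that $X$ has no basic class. \epf

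\section{Bounding the error term}

\noindent This section proves Proposition \ref{prop:st} and the following statement.

\begin{prop}\label{prop:upper}
In both theories, $D\le M(\ep,\rho)$ and the formula of Theorem \ref{thm:hom} holds.
\end{prop}

\noindent The mirror of $S_r(C,P)$ is $S_{-r}(\overline C,\overline P)$, and $\overline P$ has the same type as $P$. Mirroring negates $D$, $\ep$ and $\rho$, so the lower bound $D\ge -M(-\ep,-\rho)$ follows.

\medskip\pf

\step{I. Band moves.} View a pattern as a knot $P\subset S^3$ together with an oriented disc $\Delta$ meeting it in $n=n_++n_-$ points. Write $x=(C,r)$, $S_x(P)=S_r(C,P)$ and $(C,r)+(C',r')=(C\#C',r+r')$. The knot $S_x(P)$ is obtained by cutting $P$ along $\Delta$ and inserting $n$ parallel copies of the long knot $C$, with framing $r$. A parallel copy of $\Delta$ makes it a pattern of the same type, and $S_y(S_x(P))=S_{x+y}(P)$.

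Let $L$ be the closure of the inserted tangle. Then $S_x(P)$ arises from the split union $P\sqcup L$ by $n$ oriented bands, one running to each component of $L$. The first band forms a connected sum $P\#L$.

For a slice-torus invariant $\phi$, put $\delta(x,P)=\phi(S_x(P))-\phi(P)$. Then
\begin{equation}\label{eq:cocycle}
\delta(x+y,P)=\delta(x,P)+\delta(y,S_x(P)).
\end{equation}

Let $P,P'$ both have type $(l,0)$. Each of $S_x(P)\#P'$ and $P\#S_x(P')$ is obtained by $l-1$ bands from $P\#L\#P'$, where both sums are taken on the first component of $L$. The two knots are thus joined by a cobordism of genus $l-1$, and
\begin{equation}\label{eq:osc}
|\delta(x,P)-\delta(x,P')|\le l-1\qquad\text{for $P,P'$ of type $(l,0)$.}
\end{equation}

Now suppose $n_->0$. Choose an arc in $\Delta$ joining two points of opposite sign, and a subdisc $\Delta'$ that misses the arc and contains the other $n-2$ points. Let $P'$ be the same knot with the disc $\Delta'$. Band surgery along the arc turns $P$ into a link for which $\Delta$ and $\Delta'$ define the same satellite. So $S_x(P)$ and $S_x(P')$ are each one band away from the same link, and
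\begin{equation}\label{eq:pair}
|\delta(x,P)-\delta(x,P')|\le1,\qquad\text{where $P'$ has type $(n_+-1,n_--1)$.}
\end{equation}
Here we allow the type $(0,0)$, for which $\delta=0$.

\step{II. Homogenization.} Fix $l>0$. Let $\delta^+(x)$ and $\delta^-(x)$ be the supremum and infimum of $\delta(x,P)$ over patterns of type $(l,0)$. By \eqref{eq:osc} they are finite and differ by at most $l-1$. By \eqref{eq:cocycle}, $\delta^+$ is subadditive and $\delta^-$ is superadditive. Hence $\delta^\pm(Nx)/N$ have a common limit $\psi(x)$. This limit is additive, depends only on $r$ and the concordance class of $C$, and satisfies $\delta^-\le\psi\le\delta^+$. Thus $|\delta(x,P)-\psi(x)|\le l-1$ for type $(l,0)$.

The torus knots $T_{l,lN+1}$ show that $\psi(U,1)=\binom l2$. Put $\phi_l(C)=\psi(C,0)$, so that $\psi(C,r)=\phi_l(C)+\binom l2r$. For a general pattern, apply \eqref{eq:pair} $n_-$ times. The total error is at most $n_-+l-1=n_+-1$ if $l>0$, and at most $n_-$ if $l=0$. This proves Proposition \ref{prop:st}.

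\step{III. The trace of the companion.} From now on $\phi=\tau$, and we write $D=D(x,P)$. Statements \eqref{eq:cocycle}--\eqref{eq:pair} hold for $D$ as well as for $\delta$. We claim that
\begin{equation}\label{eq:trace}
D\ge0\ \text{ if }\ep\le0,\ \rho=0,\qquad\qquad D\ge-l\ \text{ if }\ep=1,\ \rho=-2 .
\end{equation}
For $\widehat{HF}$ and $\ep=0$ this is (F6). In all other cases $W_r(C)$ has non-zero map, by Lemma \ref{lem:nonzero}.

Put $S=S_x(P)$ and $J=P\#-S$. In $S^3\times I$, start with a slice disc for $S\#-S$ and undo the $n$ bands of step I, reaching $J\sqcup L$. Attach an $r$-framed handle along $C$ and cap off $L$ with parallel copies of its core. This gives a disc in $W_r(C)$ which meets the cocore algebraically $\pm l$ times, and whose boundary $J$ lies in a ball.

Define $K$ and $m$ from $J$, $N$ and $g$ as in Lemma \ref{lem:twist}. By (F4), the cobordism given by the split union of $(K,m)$ and $N$ copies of $(C,r)$ has non-zero map. As before, it contains a closed surface of genus $g$, now of square $m+Nl^2r$. For large $g$, (F5) gives $N(2\tau(J)+l^2r)\le2$. Letting $N\to\infty$ yields $2\tau(S)\ge2\tau(P)+l^2r$. This says that $2D\ge l\rho$, which is \eqref{eq:trace}.

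\step{IV. The first entries of the table.} By \eqref{eq:trace}, every $C$ admits an $r$ with $D\ge-l$. Fix a pattern and compare with Proposition \ref{prop:st}: the homomorphism $\phi_l-l\tau$ is bounded below, and is therefore zero. So
\begin{equation}\label{eq:E}
|D|\le E .
\end{equation}
By Lemma \ref{lem:twist}, $D$ is a non-increasing function of $r$. The mirror of \eqref{eq:trace} then gives
\begin{equation}\label{eq:right}
D\le0\ \text{ if }\ep\ge0,\ \rho\ge0,\qquad\qquad D\le l\ \text{ if }\ep=-1,\ \rho\ge2 .
\end{equation}
If $\ep=0$ then $\tau(C)=0$, and $D=0$ for $r=0$ and every pattern. This is the case $\ep=0$ of the cabling formula.

Two bounds in the table are not covered by \eqref{eq:E} and \eqref{eq:right}:
\begin{itemize}
\item[(a)] $D\le n_-$ when $\ep=1$ and $l>0$;
\item[(b)] $D\le n_+-1$ when $l=0$ and $\rho\ge0$.
\end{itemize}
For (a) we use the cable patterns $T_{l,\pm1}$, for which $S_x(T_{l,\pm1})=C_{l,lr\pm1}$. Since $\tau(T_{l,1-l})=-\binom{l-1}2$, we have $D((U,-1),T_{l,1})=l-1$. By \eqref{eq:cocycle} and \eqref{eq:E}, $D(x,T_{l,1})$ is within $l-1$ of this value and also of zero. Hence
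\begin{equation}\label{eq:cable}
0\le D(x,T_{l,1})\le l-1\qquad\text{for all }x .
\end{equation}

\step{V. Cables with two strands.} Suppose $\nu=\hn(C)\ne0$. We show that
\begin{equation}\label{eq:nu}
\hn(C_{2,q})=2\nu+q\qquad\text{for all odd }q .
\end{equation}
Write $K=C_{2,q}$ and $j=q-2\nu$. There are homeomorphisms $S^3_{2q\pm1}(K)\cong S^3_{(2q\pm1)/4}(C)$ \cite{Gor}, so (F2) gives
$$
h_0(K)+|2q\pm1-\hn(K)|=4h_0(C)+|2j\pm1| .
$$
If $j>0$, the two equations force $\hn(K)\le2q-1$, and then $h_0(K)-\hn(K)=4(h_0(C)-\nu)$. If $j<0$, they likewise give $h_0(K)+\hn(K)=4(h_0(C)+\nu)$. Therefore
$$
u(j):=\frac{h_0(K)+\hn(K)}2-2(h_0(C)+\nu)=\begin{cases}0&\text{if }j<0,\\ \hn(K)-4\nu&\text{if }j>0.\end{cases}
$$

The function $u$ is convex on the odd integers. To see this, fix $q$ and an odd integer $p\ll0$, and let $\mu$ bound a meridian disc of the solid torus containing the cable. Then $-1/k$ surgery on $\mu\subset S^3_p(C_{2,q})$ gives $S^3_{p+4k}(C_{2,q+2k})$. These manifolds are the consecutive integer surgeries on the dual knot in the $0$-surgery on $\mu$. For $|k|\le1$, their dimensions are $2u(j+2k)-4k$ plus a constant. Lemma \ref{lem:convex} now gives the convexity.

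By \eqref{eq:cable}, $u(j)-j$ is bounded for $j>0$. So the non-decreasing increments of $u$ never exceed $2$:
$$
0\le u(1)\le u(3)-u(1)\le u(5)-u(3)\le\dots\le2 .
$$
If $j>0$ and $0\le u(j)\le3$, then $\hn(K)=4\nu+u(j)$ is non-zero, so $u(j)$ is odd by (F1). This forces $u(1)=1$, and then $u(3)=3$. All later increments equal $2$, so $u(j)=j$ for $j>0$. That is \eqref{eq:nu} for $j>0$, and mirroring gives it for $j<0$.

Now let $\ep(C)=1$ and $q=2r+1$. Equation \eqref{eq:nu} reads $2D(x,T_{2,1})=\ep(C_{2,q})-1$. With \eqref{eq:cable}, this shows that
\begin{equation}\label{eq:two}
\ep(C_{2,q})=1,\qquad \tau(C_{2,q})=2\tau(C)+\tfrac12(q-1)\qquad\text{for all odd }q.
\end{equation}

\step{VI. All cables.} Let $P$ and $Q$ be patterns that are unknotted in $S^3$, with winding numbers $l$ and $p$. Their composite satisfies $S_x(Q\circ P)=S_{x'}(Q)$, where $x'=(S_x(P),l^2r)$. Since $p\binom l2+\binom p2l^2=\binom{pl}2$,
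\begin{equation}\label{eq:chain}
D(x,Q\circ P)=p\,D(x,P)+D(x',Q).
\end{equation}
Let $Z_\pm$ be the $k$-fold composite of $T_{2,\pm1}$, and let $p=2^k$. By \eqref{eq:cable} and \eqref{eq:chain}, $D(y,Z_+)\ge0$ for all $y$. Assume $\ep(C)=1$. By \eqref{eq:two} and induction on $k$, $D(x,Z_-)=1-p$. Composing with $T_{l,1}$ in the two possible orders gives
$$
D(x,Z_+\circ T_{l,1})\ge p\,D(x,T_{l,1}),\qquad D(x,T_{l,1}\circ Z_-)\le l(1-p)+l-1 .
$$
Both composites have type $(pl,0)$, so by \eqref{eq:osc} the left sides differ by at most $pl-1$. Hence $p\,D(x,T_{l,1})\le2l-2$. As $p$ is arbitrarily large, \eqref{eq:cable} gives $D(x,T_{l,1})=0$ for every $r$.

This is the cabling formula for $q\equiv1 \pmod l$. For $q<q'$, the cables $C_{l,q}$ and $C_{l,q'}$ differ by $(l-1)(q'-q)$ bands. So $\tau(C_{l,q})-(l-1)q/2$ is non-increasing in $q$, as in \cite{VC}, and must be constant. The cabling formula follows for $\ep=1$, and by mirroring for $\ep=-1$.

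In particular $D(x,T_{l,-1})=1-l$ when $\ep=1$. By \eqref{eq:osc}, $D\le0$ for every pattern of type $(l,0)$. Applying \eqref{eq:pair} $n_-$ times proves (a).

\step{VII. Winding number zero.} By \eqref{eq:pair} and monotonicity in $r$, (b) reduces to showing that $D\le0$ when $P$ has type $(1,1)$ and $\rho=0$. In this case $L$ bounds an annulus. Plumb onto it an unknotted band with $N\ge1$ left-handed full twists, and let $K_N$ be the boundary. Then $K_N$ has genus at most one, and $K_1$ is the Whitehead double in (F7).

We first show that $\tau(K_N)\le0$. The knot $K_N$ is obtained from the $r$-twisted Bing double of $C$ by $1/N$ surgery on one component. An isotopy exchanges the two components, so
$$Y(m,N):=S^3_{1/m}(K_N)\cong S^3_{1/N}(K_m).$$
By (F2), $h(Y(m,N))$ is therefore an affine function of $N\ge1$ for each $m\geq 1$. By (F1) and (F2),
$$
2h(Y(1,N))-h(Y(2,N))=\begin{cases}-1&\text{if }\hn(K_N)=1,\\ \phantom{-}1&\text{if }\hn(K_N)\in\{0,-1\}.\end{cases}
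$$
A bounded affine function is constant, and $\hn(K_1)=0$. So $\hn(K_N)\le0$, and hence $\tau(K_N)\le0$, for all $N$.

The knots $S_x(P)$ and $P\#K_N$ are each obtained from the two-component link $P\#L$ by one band joining its components. Call these bands $\beta$ and $\beta_N$. The core of $\beta_N$ does not depend on $N$. It can be moved to the core of $\beta$ by isotopies and finitely many crossing changes, with the link or with itself. Each crossing change is effected by a right-handed full twist along one of its two crossing circles. The two sides of the band are oppositely oriented, so the algebraic count of strands is $\pm1$ or $0$. By Lemma \ref{lem:twist}, $\tau$ does not increase.

These twists turn $\beta_N$ into $\beta$ with $N-c$ extra left-handed twists, where $c$ is independent of $N$. For $N\ge c$ we remove those by further right-handed twists. Thus $\tau(S_x(P))\le\tau(P)+\tau(K_N)\le\tau(P)$, which proves (b). \epf

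\section{Attaining the bounds}

\noindent We begin with the uniform bound, in both theories.

\begin{lemma}
For every type there is a pattern $P$ with $D((U,-1),P)=E$.
\end{lemma}

\pf Let $\mu=\partial\Delta$, and let $O_1,\dots,O_n$ be meridians of $\mu$, of which $n_+$ link it positively. Let $\mu^*$ be $\mu$ reversed. Join each $O_i$ to $\mu^*$ by a short band $\beta_i$ on the positive side of $\Delta$, chosen to add one positive crossing to their clasp. A negative Hopf link becomes an unknot and a positive one becomes $T_{2,3}$. So the result $J$ is a sum of $n_-$ right-handed trefoils.

Slide the feet of $\beta_2,\dots,\beta_n$ in turn along $\mu$ and over $\beta_1$ onto $O_1$, staying on the positive side of $\Delta$. These $n-1$ bands fuse the $O_i$ into a ribbon knot $P$, and $(P,\Delta)$ is a pattern of type $(n_+,n_-)$. The knot $J$ is the sum of $P$ and $\mu^*$ along $\beta_1$.

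Let $\mu'$ be a nearby $+1$-framed push-off of $\mu$ that misses $\beta_1$. Surgery on $\mu'$ with coefficient $+1$ is a left-handed full twist, and takes $P$ to $S=S_{-1}(U,P)$. Afterwards $\mu$ bounds a disc missing $P$ and the interior of $\beta_1$, so $J$ is also taken to $S$. Since $\operatorname{lk}(J,\mu')=l-1$, Lemma \ref{lem:twist} gives $n_-=\tau(J)\le\tau(S)+\binom{|l-1|}2$. Therefore
$$D=\tau(S)+\binom l2\ge n_-+\binom l2-\binom{|l-1|}2=E .$$
Equality follows from \eqref{eq:E}. \epf

\noindent This completes Proposition \ref{prop:uniform} and its instanton version.

To finish Propositions \ref{prop:main} and \ref{prop:inst}, it suffices to find one pattern $Q$ of the given type with $D(x,Q)\ge M(\ep,\rho)$ for all $x$. Indeed, $Q$ and $\overline Q$ then attain the two ends of the interval. Draw $Q$ in an annulus and change its crossings one at a time. This leads from $Q$ to $\overline Q$ through patterns of the same type. Changing a positive crossing to a negative one lowers each of $\tau(P)$ and $\tau(S_x(P))$ by $0$ or $1$. So $D$ moves by at most one at each step, and takes every intermediate value.

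When $n_-=0$, the cabling formula shows that $Q=T_{l,1}$ works in both theories. This completes Proposition \ref{prop:inst}.

Now let $n_-\geq 1$, and work with $\widehat{HF}$. Let $Q$ be the generalized Mazur pattern $Q_{n_+,n_-}$ of \cite{PX}. It has type $(n_+,n_-)$ and is unknotted in $S^3$. Together with $\partial \Delta$ it forms the two-bridge link with parameters
$$p=(2n_++1)(2n_-+1)-1,\qquad q=2n_-+1.$$
This is an L-space link satisfying all the hypotheses of the main theorem of \cite{CZZ}, as is noted there. Let $H(t,s)$ be its $H$-function, where $t,s\in\frac l2+\Z$ and $t$ corresponds to $\partial\Delta$. The difference $c(t,s)=H(t,s-1)-H(t,s)$ is $0$ or $1$. Let $R_-$, $R_0$ and $R_+$ be the largest $s$ with $c(t,s)=1$, for $t=\frac l2-1$, $\frac l2$ and $\frac l2+1$ respectively.

\begin{thm}[\cite{CZZ}, Theorem 1.2]\label{thm:czz}
$D(x,Q)=0$ if $\ep\ge0$ and $\rho\ge0$. Otherwise
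$$
D(x,Q)=\begin{cases}
R_0-\frac l2&\ep=1,\ \rho<0,\\[2pt]
\max(R_-+\frac l2,\ R_0-\frac l2)&\ep\le0,\ \rho<0,\\[2pt]
\max(R_-+\frac l2,\ R_+-\frac l2)&\ep=-1,\ \rho=0,\\[2pt]
\min(R_-+\frac l2,\ R_++\frac l2)&\ep=-1,\ \rho=1,\\[2pt]
\min(R_-+\frac l2,\ l)&\ep=-1,\ \rho\ge2.
\end{cases}
$$
\end{thm}

\noindent These patterns are among the examples in \cite[\S8]{CZZ}. We include the short calculation that we need.

\begin{lemma}\label{lem:R}
$R_0=n/2$ and $R_\pm\ge n/2-1$.
\end{lemma}

\pf Patwardhan and Xiao show that $\tau(S_0(T_{2,3},Q))=l+n_-$ \cite{PX}. By Theorem \ref{thm:czz}, $R_0=n_-+l/2=n/2$.

The link group is $\langle u,v\mid uw=wu\rangle$, where $w=v^{e_1}u^{e_2}\cdots v^{e_{p-1}}$ and
$$e_i=(-1)^{\lfloor iq/p\rfloor}=(-1)^{\lfloor i/(2n_++1)\rfloor}.$$
Up to a unit and the choice of orientations, the Alexander polynomial is the Fox derivative
$$
\frac{\partial w}{\partial v}=\sum_{k=0}^{n_-}\ \sum_{i=0}^{n_+-1}(u/v)^k(uv)^i\ -\ v^{-1}\sum_{k=0}^{n_--1}\ \sum_{i=0}^{n_+}(u/v)^k(uv)^i .
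$$
Write the symmetrized polynomial, multiplied by $(uv)^{1/2}$, as $\sum a_{t,s}u^tv^s$. Then $a_{t,s}=\pm1$ on the rectangle
$$|t+s-1|\le n_+,\qquad |t-s|\le n_-,$$
and $a_{t,s}=0$ elsewhere, possibly after the reflection $t\mapsto1-t$. Both components are unknots, so the formula of Gorsky and N\'emethi \cite{GN} gives
$$
c(t,s)\equiv\theta(s)+\#\{t'>t: a_{t',s}\ne0\}\pmod 2,
$$
where $\theta(s)=1$ for $s\le l/2$ and $\theta(s)=0$ otherwise.

If $l=0$, the reflection preserves the rectangle. If $l>0$, the reflected rectangle has no point with $t>l/2$ and $s\ge n/2$, which would contradict $R_0=n/2$. So the rectangle is as displayed.

Now take $s=n/2-1$. The $t'\ge l/2$ with $a_{t',s}\neq0$ are $\frac l2,\frac l2+1,\frac l2+2$ if $n_-\ge2$, in which case $\theta(s)=0$. They are $\frac l2,\frac l2+1$ if $n_-=1$, in which case $\theta(s)=1$. Either way $c(\frac l2\pm1,s)=1$. \epf

\noindent Thus $R_0-\frac l2=n_-$ and $R_\pm+\frac l2\ge n_+-1$. Theorem \ref{thm:czz} gives $D(x,Q)\ge M(\ep,\rho)$ in every case, and Proposition \ref{prop:main} is proved.

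\section{Special Cases}

\noindent The statements below hold for both $\tau$ and $\tau^\sharp$.

\subsection{When $l=0$:} We have $0\le D\le n_+$ for $\rho\le-2$, and $-n_+\le D\le0$ for $\rho\ge2$. For type $(1,1)$, the interval at $\rho=0$ is the single point $0$. Applying this to the pattern $S_{r-2\tau(C)}(U,P)$ gives
$$\tau(S_r(C,P))=\tau(S_{r-2\tau(C)}(U,P)).$$
This has the same form as the formula of Lewark and Zibrowius for the Rasmussen invariant over $\Z/2$ \cite{LZ}.

\subsection{When $l=1$:} For all $r$,
$$|\tau(S_r(C,P))-\tau(P)-\tau(C)|\le n_- .$$
For connected sums the error is zero, where Theorem \ref{thm:rob} allows $\pm2$.

\subsection{When $P$ is a closed braid:} Eldridge's argument \cite{Eld} uses only the slice-torus properties and the cabling formula, so it now applies to $\tau^\sharp$. If $P$ is the closure of an $l$-strand braid of writhe $w$, and $\ep(C)\ne0$, then
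$$\tau(S_0(C,P))=l\,\tau(C)+\tfrac12\big(w-(l-1)\,\ep(C)\big).$$

\subsection{When $C$ is the unknot:} The function $r\mapsto\tau(S_r(U,P))-\binom l2r$ is non-increasing. By \eqref{eq:cocycle} and \eqref{eq:E} its total variation is at most $E$, and by Section 4 this is attained for every type. Compare the bounds in \cite{VC,Rob2}.

\end{document}
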